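# Small body spin effects in the modelling of intermediate mass-ratio inspirals: exact amplitudes and fluxes from geodesic data

Claude

*Autonomous unpublished manuscript*

## Abstract

Huerta, Gair and Brown included the spin of the inspiralling body in a model of circular equatorial intermediate mass-ratio inspirals (IMRIs) through 2.5 post-Newtonian (PN) order. Later work has solved the Teukolsky equation with the source of an extended body, either numerically or through relative 6PN order. We show that this source is not needed. For every Kerr spin, every stable radius and every mode, at infinity and at the horizon, the amplitude linear in the small body spin is an exact combination of three amplitudes of a *nonspinning* body. These are the circular amplitude and its leading corrections in eccentricity and inclination, and the coefficients are elementary functions. The same three amplitudes determine the spin-induced quadrupole and electric tidal terms. One further number, given by the Weyl scalars of the homogeneous mode at the orbit, completes the quadratic order in spin and the magnetic tidal term. For a nonrotating central black hole, the spin-induced quadrupole multiplies each mode by an explicit rational function, to all PN orders. The relations reproduce known PN coefficients. They concern the test body part of the waveform, and self-force corrections are not treated.

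## I. Introduction

The inspiral of an intermediate mass black hole of mass $\mu$ into a supermassive black hole of mass $M$ could be observed by LISA with a signal-to-noise ratio (SNR) of order $10^3$. Huerta, Gair and Brown [1], building on [2], estimated that such a signal would determine the spin $\chi$ of the small body to about 10% if the central spin $q$ is large. Their model describes circular equatorial orbits with aligned spins. It is linear in $\chi$, and it takes the $\chi$-dependent flux from the 2.5PN series of Tanaka et al. [3].

This part of the model has since been improved in several ways. The linear spin flux has been computed numerically [4–7], and through 5.5PN order for $q=0$ [5]. The most complete treatment of circular orbits is that of Rahman, Shahzadi, Pound and Mathews [8]. They added the quadratic spin, spin-induced quadrupole and tidal fluxes in Kerr, as numerical data and as series through 6PN order relative to the leading term of each contribution. They found that the series are inaccurate for prograde orbits around rapidly rotating holes, which are the systems favoured in [1]. For generic orbits, the calculation has been simplified by relating the trajectory to a geodesic, either exactly [9] or approximately [10].

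To our knowledge, no earlier work expresses these corrections through the radiation of a nonspinning body. We obtain such expressions here, in Eqs. (23) and (28)–(31), with no expansion in velocity or in $q$. They convert geodesic data of any accuracy into small body spin data. In particular, they determine three of the flux contributions beyond the PN orders reached in [8] from geodesic series that have already been computed. For $q=0$ they give the all-orders formula (36).

The physical idea is simple. A ring of particles on epicycles about a circular orbit has a spin and a second mass moment. A signed combination of radial epicycles, vertical epicycles and a spread in azimuth can be given an isotropic second moment. Such a moment does not couple to vacuum curvature, so only the spin remains.

The derivation draws on several known ideas. The variation of a corotating energy underlies the first law of binary mechanics [11]. The invariants that we vary are familiar from self-force theory [12], and radiation amplitudes were linked to averaged Hamiltonians in [13]. Our sum rule for frequencies has known axisymmetric relatives [14], and is analogous to the Brown–Gabrielse theorem for Penning traps [15]. The new step is to apply it in the spacetime perturbed by a radiative mode.

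Section II writes the amplitude of an extended body as the variation of a few invariants. Section III obtains these variations from geodesic amplitudes. Section IV assembles the waveform model, Section V gives closed forms and PN checks, and Section VI concludes. We set $G=c=1$.

## II. Implementation of small body spin effects in the Teukolsky amplitudes

### A. Orbits and amplitudes

Consider a stable circular equatorial geodesic with Boyer–Lindquist radius $r$ and frequency $\Omega>0$. We take $|q|<1$, with $q<0$ for retrograde motion. Define

$$
v=\sqrt{M/r},\qquad M\Omega=\frac{v^3}{1+qv^3},\qquad f=\frac{\Delta}{r^2}=1-2v^2+q^2v^4,\qquad d=1-3v^2+2qv^3, \tag{1}
$$

$$
z=\frac{d\tau}{dt}=\frac{\sqrt d}{1+qv^3},\qquad \beta=\frac{(v-qv^2)^2}{d},\qquad \nu=1-6v^2+8qv^3-3q^2v^4 . \tag{2}
$$

These satisfy $f=(1+\beta)d$ and $\nu=(1-3\beta)d$, and stability means $\nu>0$. The standard geodesic formulae [3, 16] give the epicyclic frequencies and the dependence of $\Omega$ on the angular momentum $L$:

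$$
\Omega_r^2=\nu\,\Omega^2,\qquad \Omega_\theta^2=(1+3\beta)d\;\Omega^2,\qquad \Omega_L\equiv\frac{\partial\Omega}{\partial L}=-\frac{3z^3}{\mu r^2\nu}. \tag{3}
$$

The orbit is tangent to the Killing vector $\xi=\partial_t+\Omega\,\partial_\phi$. We use an orthonormal frame with $\mathbf e_0$ along $\xi$, $\mathbf e_1$ radial, $\mathbf e_2$ normal to the plane and $\mathbf e_3$ in the direction of motion. Let $\Gamma$ be its rotation rate relative to a gyroscope, per unit proper time. Write $\mathcal E_i=C_{0i0i}$ and $\mathcal B=C_{0113}$ for the Weyl components. In Kerr,

$$
\Gamma=\sqrt{M/r^3},\qquad (\mathcal E_1,\mathcal E_2,\mathcal E_3)=\Gamma^2(-2-3\beta,\;1+3\beta,\;1),\qquad \mathcal B^2=9\beta(1+\beta)\Gamma^4 . \tag{4}
$$

Carter's frame differs from ours by a boost along $\mathbf e_3$ with Lorentz factor $\sqrt{1+\beta}$. Its Weyl components are those of (4) with $\beta=0$.

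A Teukolsky amplitude is the integral of the source $\mathcal S(T)$ against a homogeneous solution $\Phi$ of the adjoint Teukolsky equation. Wald [17] showed that $h=\mathcal S^\dagger\Phi$ solves the linearized vacuum Einstein equations. After integrating by parts and absorbing a constant into $h$, the $(\ell,m)$ amplitude at frequency $m\Omega$ is

$$
Z=\frac12\left\langle\int T^{ab}h_{ab}\sqrt{-g}\,d^3x\right\rangle , \tag{5}
$$

where the brackets denote a time average. The complex field $h$ is smooth near the orbit and proportional to $e^{-im\psi}$, with $\psi=\phi-\Omega t$. It depends on $\ell$, $m$, $\Omega$ and the choice of infinity or horizon. It does not depend on the source.

Our input is the amplitude of a nonspinning mass $\mu$ on a nearby geodesic with the *same mean azimuthal frequency* $\Omega$. Let

$$
e=\frac{r_{\max}-r_{\min}}{r_{\max}+r_{\min}},\qquad \iota=\max|\theta-\pi/2|,
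$$

and choose the phase so that $\psi$ has zero mean. The harmonic at frequency $m\Omega$, which we call the carrier, has vanishing radial and polar indices. Its amplitude is

$$
Z^{\rm geo}=Z_0+e^2Z_e+\iota^2Z_\iota+\dots \tag{6}
$$

We also define

$$
Z_W=\mu z r^2W, \tag{7}
$$

where $W$ is the change produced by $h$ in the Carter frame value of $\mathcal E_2-\mathcal E_3$, evaluated on the orbit $\psi=0$. For real $h$, $W$ is the gauge-invariant quantity ${\rm Re}(\psi_0+\psi_4)$ in Carter's symmetric null tetrad. It is extended to complex $h$ by linearity.

The extended body has aligned spin $S=\sigma\mu M$, where $\sigma=\eta\chi$ and $\eta=\mu/M$. We use the standard action [18], whose Lagrangian is $p_a\dot x^a+\frac12S_{ab}\Omega^{ab}$. Here $\Omega^{ab}$ is the covariant angular velocity of the body frame. The constraints are $S^{ab}p_b=0$ and $p^2=-\mathcal M^2$, with

$$
\mathcal M=\mu-\frac{\kappa}{2\mu}\mathcal E_{ab}S^aS^b-\frac{\lambda_E}{4}\mathcal E_{ab}\mathcal E^{ab}-\frac{\lambda_B}{4}\mathcal B_{ab}\mathcal B^{ab}. \tag{8}
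$$

The tensors $\mathcal E_{ab}$ and $\mathcal B_{ab}$ are the electric and magnetic Weyl tensors in the rest frame, and $\mu$ is constant. A black hole has $\kappa=1$ and $\lambda_E=\lambda_B=0$. This action yields the Mathisson–Papapetrou–Dixon equations. On a solution, its metric variation is $\frac12\int T^{ab}\delta g_{ab}\sqrt{-g}\,d^4x$.

We place the body on the circular orbit $\psi=0$ and expand its amplitude at fixed $\Omega$:

$$
Z=Z_0+\sigma Z_1+\sigma^2\left[Z_2+(\kappa-1)Z_Q\right]+\frac{\lambda_EZ_E+\lambda_BZ_B}{\mu M^4}+O(\sigma^3,\sigma\lambda,\lambda^2). \tag{9}
$$

Throughout, $r$ denotes the radius of the geodesic with frequency $\Omega$.

### B. The perturbed spacetime

All the amplitudes above are linear in $h$. They are unchanged when $h$ is replaced by its image under $\theta\to\pi-\theta$ or under $(t,\phi)\to(-t,-\phi)$. To prove a linear relation between them, we may therefore average $h$ over these reflections and treat its real and imaginary parts separately. From now on $h$ is a real vacuum perturbation, invariant under both reflections, with

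$$
\mathcal L_\xi h=0,\qquad \mathcal L_{\partial_\phi}^2h=-m^2h .
$$

Consider the metric $g+\epsilon h$, and write $\delta$ for $\partial/\partial\epsilon$ at $\epsilon=0$. This metric has the Killing vector $\xi$, and its Ricci tensor is $O(\epsilon^2)$. On the radial line $\psi=0$, $\theta=\pi/2$, the reflections single out a frame $\mathbf e_0,\dots,\mathbf e_3$ as before. They force $\mathcal E_{ab}$ to be diagonal and $\mathcal B_{ab}$ to have only the component $\mathcal B_{12}=\pm\mathcal B$. Along this line set

$$
N=\sqrt{-\xi^a\xi_a},\qquad N\Gamma=\mathbf e_1^a\mathbf e_3^b\nabla_a\xi_b ,
$$

and let a prime denote the derivative with respect to proper radial distance.

Where $N'=0$, the reflections make the whole gradient of $N$ vanish. The orbit of $\xi$ through that point is then a geodesic with $z=N$, and $\nabla_a\xi_b$ has only its 13 component. The Killing identity $\nabla_a\nabla_b\xi_c=R_{cbaj}\xi^j$ implies

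$$
\tfrac12\nabla_a\nabla_bN^2=R_{acbj}\xi^c\xi^j-\nabla_a\xi^c\nabla_b\xi_c .
$$

On this geodesic, through first order in $\epsilon$, we therefore have

$$
N''=z(\mathcal E_1-\Gamma^2),\qquad \nabla_3\nabla_3N=z(\mathcal E_3-\Gamma^2),\qquad (N\Gamma)'=\pm z\mathcal B . \tag{10}
$$

In the last relation, the terms containing derivatives of the frame are proportional to $N'$ and vanish.

In Kerr, $N''=-3z(1+\beta)\Gamma^2\ne0$. By the implicit function theorem the geodesic persists for small $\epsilon$. Below, $z$, $\Gamma$, $\mathcal E_i$ and $\mathcal B$ are evaluated on it. Since $N$ is stationary there, the displacement of the geodesic does not affect $\delta z$, and (5) gives

$$
\delta z=-\frac{h_{ab}\xi^a\xi^b}{2z}=-\frac{Z_0}{\mu}. \tag{11}
$$

### C. The corotating energy

Let the body follow an orbit of $\xi$, with its momentum and spin Lie transported. Let $\alpha$ be the angle of the body frame about the spin axis, measured from a Lie transported frame. The Lagrangian per unit $t$ is then $S\dot\alpha-K$, where

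$$
K=-p_a\xi^a-\tfrac12S^{ab}\nabla_a\xi_b .
$$

On the radial line, take the spin along $\mathbf e_2$ and the momentum equal to $\mathcal M\gamma(\mathbf e_0+w\,\mathbf e_3)$, with $\gamma=(1-w^2)^{-1/2}$. Then

$$
K=\gamma\left[N\mathcal M-S(N\Gamma-wN')\right]. \tag{12}
$$

The circular solution in Kerr is a stationary point of (12) with respect to the radius and $w$, at fixed $S$. This point is nondegenerate because $N''\neq0$, so it persists in $g+\epsilon h$. From now on $K$ denotes the stationary value. By stationarity, only the explicit dependence on the metric contributes to $\delta K$. The metric variation of the Lagrangian is (5), and hence

$$
Z=-\delta K . \tag{13}
$$

To evaluate $K$, let $s$ be the proper radial displacement from the geodesic. To the order kept in (9),

$$
K=z(\mathcal M-S\Gamma)+\tfrac12\mu N''s^2+\tfrac12\mu zw^2-S(N\Gamma)'s .
$$

The stationary point is $w=0$, $s=S(N\Gamma)'/(\mu N'')$. Using (8) and (10), we obtain

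$$
\frac{K}{\mu z}=1-\sigma M\Gamma+\frac{\sigma^2M^2}{2}\left(\frac{\mathcal B^2}{\Gamma^2-\mathcal E_1}-\kappa\mathcal E_2\right)-\frac{\lambda_E}{4\mu}\sum_i\mathcal E_i^2-\frac{\lambda_B}{2\mu}\mathcal B^2 . \tag{14}
$$

In particular,

$$
Z_1=\mu M\,\delta(z\Gamma). \tag{15}
$$

It remains to find the variations of $\Gamma$, $\mathcal E_i$ and $\mathcal B$.

## III. Determination of the spin corrections from geodesic amplitudes

### A. Sum rule for the frequencies

In the corotating frame, the equations of geodesic deviation have constant coefficients:

$$
\ddot\zeta_1-2\Gamma\dot\zeta_3+(\mathcal E_1-\Gamma^2)\zeta_1=0,\qquad
\ddot\zeta_3+2\Gamma\dot\zeta_1+(\mathcal E_3-\Gamma^2)\zeta_3=0,\qquad
\ddot\zeta_2+\mathcal E_2\zeta_2=0 .
$$

Here dots denote proper time derivatives. The frequencies in the plane solve

$$
(\omega^2-\mathcal E_1+\Gamma^2)(\omega^2-\mathcal E_3+\Gamma^2)=4\Gamma^2\omega^2,
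$$

so their squares add to $\mathcal E_1+\mathcal E_3+2\Gamma^2$. The squared vertical frequency is $\mathcal E_2$, and $\sum_i\mathcal E_i=0$ in vacuum. Converting to coordinate time gives

$$
\Omega_r^2+\Omega_\theta^2+\Omega_{\rm lib}^2=2(z\Gamma)^2+O(\epsilon^2),\qquad \Omega_\theta^2=z^2\mathcal E_2+O(\epsilon^2). \tag{16}
$$

The third mode is a libration in $\psi$. Its squared frequency $\Omega_{\rm lib}^2$ vanishes in Kerr. In the perturbed spacetime it is $O(\epsilon)$ and may have either sign.

### B. Frequency shifts

We now compute the same frequencies from the geodesic Hamiltonian. In the coordinates $(t,r,\theta,\psi)$ it is

$$
H_0-\Omega L+\epsilon H_1+O(\epsilon^2),\qquad H_1=-\frac{\mu}{2u^t}h_{ab}u^au^b ,
$$

where $H_0$ is the Kerr energy.

The function $H_0$ is even in the vertical variables, and $0<\Omega_r<\Omega_\theta$ by (3). No cubic term is therefore resonant. Birkhoff's construction gives smooth canonical pairs $(\bar\psi,L)$, $(x_r,y_r)$ and $(x_\theta,y_\theta)$ in which

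$$
H_0=E_{\rm circ}(L)+\Omega_r(L)J_r+\Omega_\theta(L)J_\theta+O(|x,y|^4),\qquad J_i=\tfrac12(x_i^2+y_i^2).
$$

We choose these coordinates to respect the reflections, so that $\psi-\bar\psi$ has zero mean over the epicycles.

Let $\langle H_1\rangle$ be the average of $H_1$ over the two epicyclic phases, at $\bar\psi=0$. By (5),

$$
\langle H_1\rangle=-Z^{\rm geo}\quad\text{when}\quad \partial H_0/\partial L=\Omega . \tag{17}
$$

Under this condition, $\partial L/\partial J_i=-\partial_L\Omega_i/\Omega_L$ at $J_r=J_\theta=0$. Expanding $H_1$ to second order and averaging then gives

$$
-\left.\frac{\partial Z^{\rm geo}}{\partial J_i}\right|_\Omega=\tfrac12\left(\partial_{x_i}^2+\partial_{y_i}^2\right)H_1-\frac{\partial_L\Omega_i}{\Omega_L}\,\partial_LH_1 . \tag{18}
$$

The geodesic of Section II B is an equilibrium of the perturbed Hamiltonian. It has $\bar\psi,x_i,y_i=O(\epsilon)$, and stationarity with respect to $L$ gives $\delta L=-\partial_LH_1/\Omega_L$.

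Split the Hessian $A$ at this equilibrium into $2\times2$ blocks $A_{ij}$, labelled by the canonical pairs. If $\mathbb J$ is the symplectic matrix, the sum of the three squared frequencies is

$$
-\tfrac12{\rm tr}\,(\mathbb JA)^2=\sum_{i,j}\det A_{ij}.
$$

The off-diagonal blocks are $O(\epsilon)$, so their determinants do not contribute at first order. For $i=r,\theta$, the diagonal block is $(\Omega_i+\epsilon\,\delta L\,\partial_L\Omega_i)$ times the identity, plus $\epsilon$ times the Hessian of $H_1$ in $(x_i,y_i)$. Comparison with (18) gives

$$
\delta\det A_{ii}=-2\Omega_i\left.\frac{\partial Z^{\rm geo}}{\partial J_i}\right|_\Omega . \tag{19}
$$

The remaining block is ${\rm diag}(0,\Omega_L)$ at $\epsilon=0$. Since $\partial_{\bar\psi}$ generates rotations, $\partial_{\bar\psi}^2H_1=-m^2H_1$, and so

$$
\delta\det A_{\psi\psi}=\Omega_L\,\partial_{\bar\psi}^2H_1=m^2\Omega_LZ_0 . \tag{20}
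$$

For small oscillations, $p_r=(\mu/zf)\,dr/dt$ and $p_\theta=(\mu r^2/z)\,d\theta/dt$. The oscillation amplitudes are $re$ and $\iota$, so

$$
J_r=\frac{\mu r^2\Omega_r}{2zf}\,e^2,\qquad J_\theta=\frac{\mu r^2\Omega_\theta}{2z}\,\iota^2 . \tag{21}
$$

The vertical block decouples by reflection symmetry, so its determinant is $\Omega_\theta^2$. Combining (3) with (19)–(21), we find

$$
\delta\left(\Omega_r^2+\Omega_\theta^2+\Omega_{\rm lib}^2\right)=-\frac{4z}{\mu r^2}\left(fZ_e+Z_\iota+\frac{3m^2z^2}{4\nu}Z_0\right),\qquad
\delta\Omega_\theta^2=-\frac{4z}{\mu r^2}Z_\iota . \tag{22}
$$

By (16), the first expression equals $4z\Gamma\,\delta(z\Gamma)$. With (15) and $r^2\Gamma=M/v$, we arrive at the main result:

$$
\boxed{\;Z_1=-v\left(fZ_e+Z_\iota+\frac{3m^2z^2}{4\nu}\,Z_0\right).\;} \tag{23}
$$

### C. Quadratic spin and tidal terms

Write $\hat\delta=-\mu z\,\delta$, so that $\hat\delta\ln z=Z_0$. By (13), a term $X$ on the right of (14) contributes $XZ_0+\hat\delta X$ to the amplitude. Equations (15), (16) and (22) give

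$$
r^2\hat\delta\,\Gamma^2=-\frac{2Z_1}{v}-2v^2Z_0,\qquad r^2\hat\delta\,\mathcal E_2=4Z_\iota-2v^2(1+3\beta)Z_0 . \tag{24}
$$

We need two further quantities, both of which vanish in Kerr:

$$
\Lambda=\mathcal E_3-\Gamma^2,\qquad D=(\mathcal E_3-\mathcal E_1)(\mathcal E_2-\mathcal E_3)-\mathcal B^2 .
$$

The first follows from (10). At the equilibrium, $\partial_\psi^2N=-\epsilon m^2\delta z+O(\epsilon^2)$. The part of $\partial_\phi$ orthogonal to $\xi$ has squared length $\Delta/z^2$. Hence

$$
r^2\hat\delta\Lambda=-\frac{m^2z^2}{f}Z_0 . \tag{25}
$$

For the second, the vanishing trace allows us to write

$$
D=\tfrac14(\mathcal E_2-\mathcal E_1)^2-\mathcal B^2-\tfrac94\mathcal E_3^2 .
$$

A boost along $\mathbf e_3$ leaves $\mathcal E_3$ unchanged. It acts on the pair $\left(\frac12(\mathcal E_2-\mathcal E_1),\mathcal B\right)$ as a boost with twice the rapidity. Thus $D$ is invariant, and we may evaluate it in a frame that reduces to Carter's at $\epsilon=0$. In that frame $\mathcal B=O(\epsilon)$, $\mathcal E_2-\mathcal E_3=\epsilon W+O(\epsilon^2)$ and $\mathcal E_3-\mathcal E_1=3\Gamma^2+O(\epsilon)$. Therefore

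$$
r^2\hat\delta D=-3\Gamma^2Z_W . \tag{26}
$$

From the definitions of $\Lambda$ and $D$ and the Kerr values (4),

$$
\frac{\mathcal B^2}{\Gamma^2-\mathcal E_1}-\kappa\mathcal E_2=-(\kappa-1)\mathcal E_2-\Gamma^2-\frac{\Lambda+D/(3\Gamma^2)}{1+\beta}+O(\epsilon^2). \tag{27}
$$

Inserting (27) into (14) and using (24)–(26), we obtain

$$
\boxed{\;Z_Q=-2v^4Z_\iota+\tfrac12v^6(1+3\beta)Z_0,\;} \tag{28}
$$

$$
\boxed{\;Z_2=v^3Z_1+\tfrac12v^6Z_0+\frac{v^4}{2(1+\beta)}\left(\frac{m^2z^2}{f}Z_0+Z_W\right).\;} \tag{29}
$$

For the tidal terms, (4) gives $\sum_i\mathcal E_i^2=6\Gamma^4(1+3\beta+3\beta^2)$. The vanishing trace also gives

$$
\hat\delta\sum_i\mathcal E_i^2=6\Gamma^2\left[(1+2\beta)\hat\delta\mathcal E_2+(1+\beta)\hat\delta\mathcal E_3\right],\qquad 2\mathcal B^2=\sum_i\mathcal E_i^2-6\mathcal E_3^2-2D .
$$

Since $\hat\delta\mathcal E_3=\hat\delta\Gamma^2+\hat\delta\Lambda$, it follows that

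$$
Z_E=\tfrac32v^{10}\left[\left(\frac{m^2z^2}{d}+3v^2(1+3\beta+3\beta^2)\right)Z_0-4(1+2\beta)Z_\iota+\frac{2(1+\beta)}{v}Z_1\right], \tag{30}
$$

$$
Z_B=Z_E-\tfrac32v^{10}\left[\left(\frac{2m^2z^2}{f}+3v^2\right)Z_0+\frac4vZ_1+Z_W\right]. \tag{31}
$$

Equations (23) and (28)–(31) determine every term displayed in (9). Their coefficients depend neither on $\ell$ nor on the boundary conditions. They therefore hold for spheroidal and spherical modes alike, at infinity and at the horizon.

## IV. Waveform model

### A. Fluxes and energy

The energy flux in a mode is $c_{\ell m}(\Omega)|Z|^2$, where $c_{\ell m}$ does not depend on the source. Write the flux in the geodesic carrier as $F_0+e^2F_e+\iota^2F_\iota+\dots$, and expand the flux of the extended body as in (9). Our relations have real coefficients, so

$$
F_1=-v\left(fF_e+F_\iota+\frac{3m^2z^2}{2\nu}F_0\right),\qquad F_Q=-2v^4F_\iota+v^6(1+3\beta)F_0 . \tag{32}
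$$

Likewise, $F_E$ follows from (30) by the replacement $(Z_0,Z_\iota,Z_1)\to(2F_0,F_\iota,F_1)$. The remaining terms are

$$
F_2=c_{\ell m}\left[|Z_1|^2+2\,{\rm Re}(Z_0^*Z_2)\right],\qquad F_B=2c_{\ell m}\,{\rm Re}(Z_0^*Z_B).
$$

Geodesic data are usually tabulated against the semi-latus rectum $p$. The derivative at fixed frequency is then $\partial_{e^2}-(\partial_{e^2}\Omega/\partial_p\Omega)\,\partial_p$, and similarly for $\iota^2$. The amplitude $Z_1$ is regular at the innermost stable orbit, because $N''\ne0$ there. The pole $1/\nu$ in (23) must therefore cancel a pole in $Z_e$, which calls for care in numerical work close to that orbit.

The geodesic flux at infinity has been computed through 12PN order for inclined circular orbits [19], and through 10PN order for eccentric equatorial orbits [20]. The carrier terms in those mode sums determine the small body fluxes to the orders in Table I. We have not carried out these substitutions.

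| Contribution | Ref. [1] | Ref. [8] | Determined by (30) and (32) |
|---|---|---|---|
| Linear in spin | 1PN | 6PN | 9PN |
| Spin-induced quadrupole | absent | 6PN | 12PN |
| Electric tidal | absent | 6PN | 10PN |

*Table I. PN order of the Kerr flux at infinity, relative to the leading term of each contribution. The linear spin term starts at 1.5PN, so the first row corresponds to absolute orders 2.5PN, 7.5PN and 10.5PN. The last column is limited only by the geodesic input.*

The orbital energy follows from the same function $K$. In Kerr, (14) becomes

$$
\frac{K}{\mu z}=1-\sigma v^3-\tfrac12\sigma^2v^6\left[1+(\kappa-1)(1+3\beta)\right]-\frac{3v^{12}}{2\mu M^4}\left[\lambda_E(1+3\beta+3\beta^2)+3\lambda_B\beta(1+\beta)\right]. \tag{33}
$$

Since $K=E-\Omega J_z$ is stationary, $J_z=-\partial_\Omega K$ and $E=K-\Omega\,\partial_\Omega K$. This energy is known in other forms [8, 18]. With the balance laws of [6, 8], the test body contributions to the inspiral are obtained from

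$$
\frac{d\phi}{dt}=\Omega,\qquad \frac{d\Omega}{dt}=-\frac{\mathcal F}{\partial_\Omega E}, \tag{34}
$$

where $\mathcal F$ is the flux summed over all modes and both boundaries.

### B. Noise induced error in the small body spin

Write $E=E_0+\sigma E_1+\dots$ and $\mathcal F=\mathcal F_0+\sigma\mathcal F_1+\dots$. In the stationary phase approximation, the Fourier phase of the $m=2$ harmonic obeys $\partial_\Omega^2\Psi=2\,dt/d\Omega$. At leading order in $\eta$, (34) gives

$$
\partial_\Omega^2\,\partial_\chi\Psi=-\frac{2\eta\,\partial_\Omega E_0}{\mathcal F_0}\left(\frac{\partial_\Omega E_1}{\partial_\Omega E_0}-\frac{\mathcal F_1}{\mathcal F_0}\right). \tag{35}
$$

With the position and orientation of the source held fixed, the usual Fisher estimate based on this phase is

$$
\frac{1}{\Delta\chi}={\rm SNR}\;\min_{b_i}\Big\|\partial_\chi\Psi-\sum_ib_i\,\partial_i\Psi\Big\| .
$$

The sum runs over $\mu$, $M$, $q$ and the reference time and phase. The norm is the root mean square weighted by the distribution of ${\rm SNR}^2$ over frequency.

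On a fixed band, the $\partial_i\Psi$ may be replaced by their adiabatic values as $\eta\to0$, provided that these are linearly independent. By (32), every flux that enters this estimate is then a geodesic flux. The leading-order error in $\chi$ can thus be computed from nonspinning data, without the PN truncation used in [1].

## V. Closed forms and comparison with post-Newtonian results

### A. Nonrotating central black hole

For $q=0$, an inclined circular orbit is a rotated equatorial one. Its carrier amplitude is $Z_0$ times the Wigner function $d^{\,\ell}_{mm}(\iota)$, so

$$
Z_\iota=-\tfrac14\left[\ell(\ell+1)-m^2\right]Z_0 .
$$

Equations (28) and (32) then reduce to

$$
\boxed{\;\frac{F_Q}{F_0}=\frac{2Z_Q}{Z_0}=v^4\left[\ell(\ell+1)-m^2+\frac{v^2}{1-3v^2}\right].\;} \tag{36}
$$

This holds exactly, at infinity and at the horizon. All the tails and logarithms in the quadrupole term are inherited from the point particle mode. The modes computed by Fujita [21], for example, determine this term through relative 22PN order.

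With the mode fluxes listed in [22], Eq. (36) gives

$$
\frac{\mathcal F_Q}{\mathcal F_N}=v^4\left(2-\frac{279}{56}v^2+8\pi v^3-\frac{74911}{4536}v^4-\frac{1159\pi}{96}v^5+\dots\right), \tag{37}
$$

where $\mathcal F_N=\frac{32}{5}\eta^2v^{10}$. The first two coefficients agree with the test body limit of the 3PN result [23].

Similarly, (30) expresses the electric tidal amplitude through the circular and linear spin amplitudes alone:

$$
Z_E=\tfrac32v^{10}\left\{\left[m^2+\frac{(1-v^2)\left[\ell(\ell+1)-m^2\right]}{1-3v^2}+\frac{3v^2(1-3v^2+3v^4)}{(1-3v^2)^2}\right]Z_0+\frac{2(1-2v^2)}{v(1-3v^2)}Z_1\right\}. \tag{38}
$$

### B. Weak field checks

The following checks are not used in the derivation.

(i) *Newtonian multipoles.* On a Kepler orbit with semi-major axis $r$ and instantaneous radius $R$,

$$
\left\langle(R/r)^je^{-im\psi}\right\rangle=1+\tfrac14\left[j(j+1)-4m^2\right]e^2+\dots
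$$

A mass multipole has $j=\ell$, and the three terms in (23) cancel. This is required, since spin does not enter a Newtonian mass multipole.

A current multipole has $j=\ell-1$ and an extra factor $\sqrt{1-e^2}$. Equation (23) then gives $Z_1/Z_0=(\ell+1)v/2$. This agrees with the known leading spin terms in the $(2,1)$, $(3,2)$ and $(4,3)$ modes [24].

(ii) *Spin-orbit and spin-spin terms.* We average the 1PN mass quadrupole [25] over slightly eccentric and slightly inclined orbits, including frame dragging in the motion. For the $(2,2)$ mode this gives

$$
\frac{Z_e}{Z_0}=-\frac52-\frac{40}{3}v^2+20qv^3+O(v^4),\qquad \frac{Z_\iota}{Z_0}=-\frac12+2qv^3+O(v^4).
$$

Since $3z^2/\nu=3+9v^2-24qv^3+O(v^4)$, Eq. (23) yields

$$
\frac{Z_1}{Z_0}=-\tfrac23v^3+2qv^4+O(v^5).
$$

The $(2,1)$ mode has relative flux $v^2/36$. Its amplitude is proportional to $1-\frac32qv+\frac32\sigma v$, because the term in $q$ depends on the orbit as a mass dipole does and drops out of (23). Adding the two modes,

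$$
\frac{\mathcal F_1}{\mathcal F_N}=-\frac54v^3+\frac{31}{8}qv^4+O(v^5). \tag{39}
$$

Reference [1] uses the true radius of the spinning body. By its frequency–radius relation, changing to that variable multiplies $\mathcal F_N$ by $1-5\sigma v^3+5q\sigma v^4$. The coefficients in (39) become $-25/4$ and $71/8$, as in the energy flux of [1, 3].

(iii) *Quadratic spin term.* For a Newtonian mass multipole, the angular Laplace equation gives $Z_W=[\ell(\ell+1)-2m^2]Z_0$. Equation (29) then gives $Z_2=Z_Q$ at leading order. The $\sigma^2$ term in (9) is thus proportional to $\kappa$, as it must be in Newtonian gravity.

(iv) *Tidal term.* With the values of $Z_1$ found above, (38) gives $Z_E/(v^{10}Z_0)=9+\frac{17}{2}v^2$ for the $(2,2)$ mode. The leading values are $27/2$ for $(2,1)$, and $18$ for $(3,3)$ and $(3,1)$. Weighting by the mode fluxes of [22], we obtain

$$
\frac{\mathcal F_E}{\mathcal F_N}=v^{10}\left(18-\frac{176}{7}v^2+\dots\right),
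$$

which agrees with the test body limit of [26].

## VI. Conclusions

We have replaced the 2.5PN treatment of the small body spin in [1] by exact relations, valid at every stable circular equatorial orbit of a Kerr black hole. The linear spin, spin-induced quadrupole and electric tidal amplitudes are fixed by three geodesic amplitudes. The remaining quadratic spin term and the magnetic tidal term require one additional local curvature scalar.

These corrections have so far been obtained from separate calculations with the source of an extended body [3–8]. Our relations show that any improvement in the geodesic amplitudes carries over to them. Existing geodesic calculations already determine the orders listed in Table I. For $q=0$, Eq. (36) gives the effect of the spin-induced quadrupole on every mode in closed form.

The argument uses the helical symmetry of a circular orbit with aligned spins, so it does not cover eccentric or precessing spinning bodies. Nor does it supply the self-force terms, the leading ones of which enter the phase at the same order in $\eta$ as the linear spin term. We have not repeated the Monte Carlo study of [1], and we make no new numerical claim about LISA measurement errors. What the relations remove is the PN truncation of the test body spin terms in the template.

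## References

[1] E. A. Huerta, J. R. Gair and D. A. Brown, Phys. Rev. D 85, 064023 (2012), arXiv:1111.3243.

[2] E. A. Huerta and J. R. Gair, Phys. Rev. D 84, 064023 (2011).

[3] T. Tanaka, Y. Mino, M. Sasaki and M. Shibata, Phys. Rev. D 54, 3762 (1996), arXiv:gr-qc/9602038.

[4] E. Harms, G. Lukes-Gerakopoulos, S. Bernuzzi and A. Nagar, arXiv:1510.05548.

[5] A. Nagar et al., arXiv:1907.12233.

[6] S. Akcay et al., arXiv:1912.09461.

[7] G. A. Piovano, R. Brito, A. Maselli and P. Pani, arXiv:2105.07083.

[8] M. Rahman, M. Shahzadi, A. Pound and J. Mathews, arXiv:2606.28937.

[9] V. Skoupý, arXiv:2603.13482.

[10] L. V. Drummond, S. A. Hughes, V. Skoupý, P. Lynch and G. A. Piovano, arXiv:2603.12189.

[11] L. Blanchet, A. Buonanno and A. Le Tiec, arXiv:1211.1060; P. Ramond and A. Le Tiec, arXiv:2005.00602 and arXiv:2202.09345.

[12] S. R. Dolan, P. Nolan, A. C. Ottewill, N. Warburton and B. Wardell, arXiv:1406.4890.

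[13] S. Isoyama, R. Fujita, H. Nakano, N. Sago and T. Tanaka, arXiv:1809.11118.

[14] R. S. S. Vieira, W. Kluźniak and M. Abramowicz, arXiv:1701.08873.

[15] L. S. Brown and G. Gabrielse, Phys. Rev. A 25, 2423 (1982).

[16] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. 178, 347 (1972); M. A. Abramowicz and W. Kluźniak, arXiv:astro-ph/0411709.

[17] R. M. Wald, Phys. Rev. Lett. 41, 203 (1978).

[18] J. Steinhoff and D. Puetzfeld, Phys. Rev. D 86, 044033 (2012); J. Steinhoff, arXiv:1412.3251.

[19] J. C. Castillo, C. R. Evans, C. Kavanagh, J. Neef, A. Ottewill and B. Wardell, arXiv:2411.09700.

[20] J. C. Castillo, C. Munna, Z. Nasipak, J. D. Brown and C. R. Evans, arXiv:2611.30437.

[21] R. Fujita, Prog. Theor. Phys. 128, 971 (2012).

[22] T. Tanaka, H. Tagoshi and M. Sasaki, arXiv:gr-qc/9701050.

[23] A. Bohé, G. Faye, S. Marsat and E. K. Porter, Class. Quantum Grav. 32, 195010 (2015).

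[24] Y. Pan, A. Buonanno, R. Fujita, E. Racine and H. Tagoshi, Phys. Rev. D 83, 064003 (2011).

[25] L. Blanchet, Living Rev. Relativ. 17, 2 (2014).

[26] J. Vines, É. É. Flanagan and T. Hinderer, Phys. Rev. D 83, 084051 (2011).
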